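\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\newtheorem{dfnIntro}[thmIntro]{Definition}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\newcommand{\axiomO}[1]{{\rm(O#1)}}
\newcommand{\PP}[1]{\ensuremath{(\mathrm{P}_{#1})}}
\newcommand{\leqQ}{\leq_{\mathbb{Q}}}
\newcommand{\CuSgp}{$\mathrm{Cu}$-sem\-i\-group}
\newcommand{\Cpct}{{\mathcal{K}}}
\newcommand{\ca}{$C^*$-algebra}
\DeclareMathOperator{\Cu}{Cu}

\title{A short proof that extensions of pure C*-algebras are pure}
\author{Claude}
\date{Autonomous unpublished manuscript}
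\subjclass[2020]{Primary 46L05; Secondary 19K14, 46L80}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Perera, Thiel and Vilalta that pureness of \ca{s} passes to ideals, quotients and extensions.
Comparison and divisibility are treated together, through one condition that depends on a constant.
An extension at most doubles this constant, and the constant can always be lowered again.

As a by-product, we obtain a short proof that $(m,n)$-pure \ca{s} are pure.
\end{abstract}

\maketitle

%==========================================================================================
\section{Introduction}

A \ca{} is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible.
The notion is due to Winter \cite{Win12}.
All $\mathcal{Z}$-stable \ca{s} are pure \cite{Ror04}, and so are many non-nuclear algebras that do not absorb~$\mathcal{Z}$.
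The purpose of this paper is to give a simple proof of the following result of Perera, Thiel and Vilalta \cite[Theorem~4.11]{PTV25}.

\begin{thmIntro}[\ref{prp:PureExt}]
\label{thmA}
For every \ca{} $A$ and every closed ideal $I \subseteq A$, pureness of $A$ is equivalent to pureness of both $I$ and $A/I$.
\end{thmIntro}

We know of two earlier proofs.
The one in \cite{PTV25} passes to separable sub-\CuSgp{s} by means of clubs, and uses infima with idempotents and the axioms \axiomO{5}--\axiomO{8} to show that an extension of pure \ca{s} is $(1,1)$-pure.
It then appeals to the reduction theorem of Antoine, Perera, Thiel and Vilalta \cite[Theorem~5.7]{APTV24}, according to which $(m,n)$-pure \ca{s} are pure.
That theorem, whose simple case is \cite[Theorem~10.5]{APRT24}, rests on a theory of controlled comparison and functional divisibility.
The second proof, by Fan \cite{Fan26}, obtains weak comparison and divisibility properties of the extension from quasicentral approximate units.
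It concludes with a reduction theorem of Seth and Vilalta \cite[Theorem~5.6]{SV26}, which in turn builds on \cite{APTV24}.

The proof given here quotes no reduction theorem, and it involves no separable subobjects, functionals or quasicentral approximate units.
Apart from basic facts on Cuntz comparison, it needs only the axioms \axiomO{1}--\axiomO{6} and the usual description of $\Cu(I)$ and $\Cu(A/I)$.
The idea is to merge comparison and divisibility into one condition.

\begin{dfnIntro}[See \ref{dfn:P}]
Let $\gamma>1$ be rational.
A \CuSgp{} has \PP{\gamma} if, whenever $x' \ll x$ and $(k\gamma n)x \leq (km)y$ for positive integers $k$, $k\gamma$, $m$ and $n$, there is an element~$z$ with $x' \leq mz$ and $nz \leq y$.
\end{dfnIntro}

The case $m=n=1$ is a comparison property, and the case $x=y$ is a divisibility property.
It turns out that the value of $\gamma$ is irrelevant:

\begin{thmIntro}[See \ref{prp:CharPure}]
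\label{thmC}
A \CuSgp{} satisfying \axiomO{5} and \axiomO{6} is pure if and only if it has \PP{\gamma} for some $\gamma>1$, and then it has \PP{\gamma} for all $\gamma>1$.
\end{thmIntro}

The reason is as follows.
Removing $mt$ from $x$ and $nt$ from $y$ takes the same amount $mnt$ away from $nx$ and from $my$.
If $mt$ is a fixed proportion of $x$, this increases the ratio of $my$ to $nx$ by a definite amount.
Hence \PP{\gamma} follows from \PP{\delta} for some $\delta>\gamma$, and one iterates.
Theorem~\ref{thmA} then comes down to the fact that an extension at most doubles the constant (Proposition~\ref{prp:PExt}).

Several ingredients have precedents.
Elements such as $z$ serve as rational multiples in the study of pure \CuSgp{s} in \cite[Section~7.3]{APT18}.
Strengthening a weak divisibility property by applying it to successive remainders is an idea from \cite[Section~3]{Win12};
see also \cite[Section~6]{RT17} and \cite[Section~4]{APTV24}.
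Summing along a $\ll$-increasing chain, as in Lemma~\ref{prp:Improve}, is a known device;
compare \cite[Lemma~2.2]{Thi26}.
The proof of Proposition~\ref{prp:PExt} follows the pattern of \cite[Lemma~4.7]{PTV25}, where twice the required number of copies is lifted from the quotient in order to leave room for the ideal.
What we add is the use of the joint condition \PP{\gamma}, and the argument that improves its constant.

\medskip

Section~\ref{sec:P} fixes notation and introduces \PP{\gamma}.
Theorem~\ref{thmC} is proved in Section~\ref{sec:Improve}, and Theorem~\ref{thmA} in Section~\ref{sec:Ext}.
At the end, we deduce from Theorem~\ref{thmC} that $(m,n)$-pureness implies pureness, already for abstract \CuSgp{s} satisfying \axiomO{5} and \axiomO{6}.

%==========================================================================================
\section{A joint comparison and divisibility property}
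\label{sec:P}

In this section we recall what is needed about \CuSgp{s}, define \PP{\gamma}, and check that pure \CuSgp{s} have \PP{3};
see Lemma~\ref{prp:PureP3}.

\begin{pgr}
In a partially ordered set, $x' \ll x$ means that every increasing sequence whose supremum dominates $x$ has a term that dominates $x'$.
A \emph{\CuSgp{}} is a positively ordered abelian monoid in which increasing sequences have suprema \axiomO{1}, each element is the supremum of a $\ll$-increasing sequence \axiomO{2}, and addition preserves $\ll$ \axiomO{3} and suprema of increasing sequences \axiomO{4}.
We use three immediate consequences without comment:
\begin{itemize}
\item
if $x' \ll x$, then $x' \ll x'' \ll x$ for some $x''$;
\item
if $x' \ll mt+r$, then $x' \leq mt'+r'$ for some $t' \ll t$ and $r' \ll r$;
\item
if $x' \leq y$ for all $x' \ll x$, then $x \leq y$.
\end{itemize}
We need two further axioms:
\begin{itemize}
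\item[\axiomO{5}]
If $x+z \leq y$, $x' \ll x$ and $z' \ll z$, then there is $s$ with $x'+s \leq y \leq x+s$ and $z' \leq s$.
\item[\axiomO{6}]
If $x' \ll x \leq y+z$, then there are $v \leq x,y$ and $r \leq x,z$ with $x' \leq v+r$.
\end{itemize}
The Cuntz semigroup $\Cu(A)$ of any \ca{} $A$ is a \CuSgp{} \cite{CEI08} that satisfies \axiomO{5} \cite[Proposition~4.6]{APT18} and \axiomO{6} \cite[Proposition~5.1.1]{Rob13}.

A \CuSgp{} is \emph{almost unperforated} if $(k+1)x \leq ky$ for some $k \geq 1$ implies $x \leq y$.
It is \emph{almost divisible} if for all $x' \ll x$ and $k \geq 1$ there is $z$ with $kz \leq x$ and $x' \leq (k+1)z$.
It is \emph{pure} if it has both properties, and $A$ is called pure if $\Cu(A)$ is.
\end{pgr}

The two axioms enter only in the following well-known forms.
For~(1), compare \cite[Lemma~2.2]{TV23}.

\begin{lma}
\label{prp:Complement}
Let $S$ be a \CuSgp{} satisfying \axiomO{5} and \axiomO{6}.
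\begin{enumerate}
\item[{\rm (1)}]
If $t' \ll t \leq y$, then there is $s$ with $t'+s \leq y \leq t+s$.
If $2t \leq y$, then one can also arrange that $y \leq 2s$.
\item[{\rm (2)}]
If $x' \ll x \leq t+w$, then there is $r \leq x,w$ with $x' \ll t+r$.
\end{enumerate}
\end{lma}
\begin{proof}
(1): The first claim is \axiomO{5} with $z'=z=0$.
If $2t \leq y$, pick $t' \ll t'' \ll t$ and apply \axiomO{5} to $t''+t \leq y$.
This gives $s$ with $t'+s \leq y \leq t''+s$ and $t'' \leq s$, so $y \leq 2s$.

(2): Pick $x' \ll x'' \ll x$ and apply \axiomO{6} to $x'' \ll x \leq t+w$.
\end{proof}

\begin{pgr}
It is convenient to allow fractions in inequalities.
Let $p$ and $q$ be formal linear combinations of elements of a \CuSgp{} $S$ with nonnegative rational coefficients.
We write $p \leqQ q$ if $kp \leq kq$ holds in $S$ for some integer $k \geq 1$ that clears all denominators.
Every multiple of $k$ then works as well.
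Therefore $\leqQ$ is transitive, and such inequalities can be added and multiplied by positive rationals.

They can also be cancelled, up to a small loss.
For every integer $M \geq 1$:
\begin{equation}
\label{eq:Cancel}
\text{if } c+p \leqQ c+q \text{ and } c \leqQ q, \text{ then } p \leqQ (1+\tfrac{1}{M})q.
\end{equation}
Indeed, using the first inequality $M$ times gives $c+Mp \leqQ c+Mq \leqQ (M+1)q$.
\end{pgr}

\begin{dfn}
\label{dfn:P}
Let $\gamma>1$ be rational.
We say that a \CuSgp{} $S$ has \PP{\gamma} if for all integers $m,n \geq 1$ and all $x',x,y \in S$ with
\[
x' \ll x \andSep \gamma n x \leqQ my,
\]
there exists $z \in S$ with
\[
x' \leq mz \andSep nz \leq y.
\]
\end{dfn}

\begin{rmk}
\label{rmk:P}
By interpolating an element between $x'$ and $x$, one can even obtain $x' \ll mz$.
Clearly, \PP{\gamma} implies \PP{\delta} for $\delta \geq \gamma$.
The cases $m=n=1$ and $x=y$ of \PP{\gamma} give:
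\begin{enumerate}
\item[(a)]
If $\gamma x \leqQ y$, then $x \leq y$.
\item[(b)]
If $x' \ll x$ and $\gamma n \leq m$, then there is $z$ with $nz \leq x$ and $x' \ll mz$.
\end{enumerate}
\end{rmk}

\begin{lma}
\label{prp:PureP3}
Every pure \CuSgp{} has \PP{3}.
\end{lma}
\begin{proof}
Let $x' \ll x$ and $3nx \leqQ my$.
Choose $u$ with $mu \leq x$ and $x' \leq (m+1)u$, and set $z:=2u$.
Then $x' \leq mz$ and $3mnz \leq 6nx \leqQ 2my$.
Thus $3k(nz) \leq 2ky$ for some $k \geq 1$, and almost unperforation gives $nz \leq y$.
\end{proof}

%==========================================================================================
\section{The constant can be lowered}
\label{sec:Improve}

In this section we prove that \PP{\gamma} for a single value of $\gamma$ already implies pureness (Theorem~\ref{prp:CharPure}).
The work is done in the next lemma.

\begin{lma}
\label{prp:Improve}
Let $S$ be a \CuSgp{} satisfying \axiomO{5}, \axiomO{6} and \PP{C} for some integer $C \geq 2$, and set $D:=2C^2$.
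Let $\gamma>1$ be rational, and set $\delta:=\gamma+\frac{\gamma-1}{2D}$.
If $S$ has \PP{\delta}, then it has \PP{\gamma}.
\end{lma}
\begin{proof}
Since $\gamma+\frac{\gamma-1}{D}>\delta$, we can fix an integer $M \geq 1$ so large that $\eta:=1+\frac{1}{M}$ and $\beta:=\gamma/\eta$ satisfy
\begin{equation}
\label{eq:Constants}
\beta>1 \andSep \eta\delta \leq \tfrac{\beta-1}{D}+\beta.
\end{equation}
Let $x' \ll x$ and $\gamma nx \leqQ my$, and pick $x''$ with $x' \ll x'' \ll x$.

\emph{Step 1: We find a common piece $t$.}
Remark~\ref{rmk:P}(b), for the constant $C$, gives $u$ with
\[
2CmMu \leq x \andSep x'' \ll DmMu.
\]
Then $Cm(2nMu) \leq nx \leqQ my$, so $2nMu \leq y$ by Remark~\ref{rmk:P}(a).
Choose a chain $u_0 \ll u_1 \ll \ldots \ll u_M=u$ with $x'' \leq DmMu_0$, and set
\[
t_0 := u_0+\ldots+u_{M-1} \andSep t := u_1+\ldots+u_M.
\]
The point of this choice is that $t_0 \ll t \leq t_0+u$.
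Since $Mu_0 \leq t \leq Mu$, we also have
\[
x'' \leq Dmt, \quad mt \leq x, \andSep 2nt \leq y.
\]

\emph{Step 2: We remove $mt$ from $x$, and $nt$ from $y$.}
By Lemma~\ref{prp:Complement}(1), there is $w$ with $mt_0+w \leq x \leq mt+w$.
By Lemma~\ref{prp:Complement}(2), there is $r \leq x'',w$ with $x' \ll mt+r$.
Using $t \leq t_0+u$ and $Mmu \leq x$, we get
\begin{equation}
\label{eq:Remainder}
r \leq Dmt \andSep mt+r \leq x+mu \leqQ \eta x.
\end{equation}
Choose $t' \ll t$ and $r' \ll r$ with $x' \leq mt'+r'$.
As $2nt \leq y$, Lemma~\ref{prp:Complement}(1) gives $s$ with
\[
nt'+s \leq y \leq nt+s \andSep y \leq 2s.
\]

\emph{Step 3: We apply \PP{\delta} to the remainders $r$ and $s$.}
By \eqref{eq:Constants} and \eqref{eq:Remainder},
\begin{align*}
mnt+\eta\delta nr
&\leqQ mnt+\tfrac{\beta-1}{D}nr+\beta nr
\leqQ \beta n(mt+r) \\
&\leqQ \gamma nx
\leqQ my
\leq mnt+ms.
\end{align*}
Further, $mnt \leqQ ms$ because $2nt \leq y \leq 2s$.
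So \eqref{eq:Cancel} yields $\eta\delta nr \leqQ \eta ms$, that is, $\delta nr \leqQ ms$.
By \PP{\delta}, there is $v$ with $r' \leq mv$ and $nv \leq s$.
Then $z:=t'+v$ satisfies
\[
x' \leq mt'+r' \leq mz \andSep nz \leq nt'+s \leq y. \qedhere
\]
\end{proof}

\begin{thm}
\label{prp:CharPure}
For a \CuSgp{} $S$ satisfying \axiomO{5} and \axiomO{6}, the following are equivalent:
\begin{enumerate}
\item[{\rm (1)}]
$S$ is pure.
\item[{\rm (2)}]
$S$ has \PP{\gamma} for some rational $\gamma>1$.
\item[{\rm (3)}]
$S$ has \PP{\gamma} for every rational $\gamma>1$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{prp:PureP3}, (1) implies~(2).

Assume~(2), and fix an integer $C \geq 2$ such that $S$ has \PP{C}.
Given a rational $\gamma>1$, set
\[
\gamma_j := 1+\left(1+\tfrac{1}{4C^2}\right)^j(\gamma-1)
\]
for $j \geq 0$.
For large $j$ we have $\gamma_j \geq C$, so that $S$ has \PP{\gamma_j}.
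By Lemma~\ref{prp:Improve}, \PP{\gamma_{j+1}} implies \PP{\gamma_j} for each~$j$.
Since $\gamma_0=\gamma$, this proves~(3).

Assume~(3), let $k \geq 1$, and apply Remark~\ref{rmk:P} with $\gamma=\frac{k+1}{k}$.
By~(a), $(k+1)x \leq ky$ implies $x \leq y$.
By~(b), for $x' \ll x$ there is $z$ with $kz \leq x$ and $x' \leq (k+1)z$.
This proves~(1).
\end{proof}

%==========================================================================================
\section{Pureness of extensions}
\label{sec:Ext}

In this section we show that forming an extension costs at most a factor of two in the constant (Proposition~\ref{prp:PExt}), and we deduce the main result (Theorem~\ref{prp:PureExt}).

\begin{pgr}
\label{pgr:Ideals}
Let $I$ be a closed ideal in a \ca{} $A$.
We use the following standard facts;
see \cite{CRS10} and \cite[Section~5.1]{APT18}.
The inclusion identifies $\Cu(I)$ with an ideal of $\Cu(A)$, that is, with a downward hereditary submonoid that is closed under suprema of increasing sequences.
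The quotient map $\pi \colon A \to A/I$ induces a surjection $\Cu(A) \to \Cu(A/I)$, also denoted by $\pi$, which preserves addition, order, $\ll$ and suprema of increasing sequences.
Finally, $\pi(x) \leq \pi(y)$ if and only if $x \leq y+w$ for some $w \in \Cu(I)$.

We write $\precsim$ for Cuntz subequivalence.
Recall that $x' \ll [a]$ implies $x' \leq [(a-\varepsilon)_+]$ for some $\varepsilon>0$, and that positive elements with $\|a-b\|<\varepsilon$ satisfy $(a-\varepsilon)_+ \precsim b$;
see \cite[Lemma~2.5]{KR00} for the latter.
\end{pgr}

The next lemma is the only place where we compute inside the algebra.
It is a routine use of approximate units;
for related statements see \cite[Lemma~4.6]{PTV25} and \cite[Lemmas~3.1 and~3.2]{Fan26}.

\begin{lma}
\label{prp:Lift}
Let $I$ be a closed ideal in a \ca{} $A$, let $y \in \Cu(A)$, and let $k \geq 1$.
\begin{enumerate}
\item[{\rm (1)}]
If $x' \ll x$ in $\Cu(A/I)$ and $kx \leq \pi(y)$, then there is $u \in \Cu(A)$ with $ku \leq y$ and $x' \leq \pi(u)$.
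\item[{\rm (2)}]
If $x' \ll x$ in $\Cu(I)$ and $x \leq ky$, then there is $y_0 \in \Cu(I)$ with $y_0 \leq y$ and $x' \leq ky_0$.
\end{enumerate}
\end{lma}
\begin{proof}
After tensoring with the compact operators, we may assume that $A$ is stable.
Write $y=[b]$ with $b \in A_+$, and let $(e_\lambda)_\lambda$ be an approximate unit of positive contractions for $I$.

(1): Choose $a \in A_+$ and $\varepsilon>0$ with $x=[\pi(a)]$ and $x' \leq [(\pi(a)-\varepsilon)_+]$.
Since $kx \leq \pi(y)$, there is a row $d \in M_{1,k}(A)$ such that $h:=a \otimes 1_k-d^*bd$ has norm less than $\varepsilon$ modulo $M_k(I)$.
For large $\lambda$, the element $f:=(1-e_\lambda) \otimes 1_k$ therefore satisfies $\|fhf\|<\varepsilon$.
With $c:=(1-e_\lambda)a(1-e_\lambda)$, this gives
\[
(c-\varepsilon)_+ \otimes 1_k \precsim fd^*bdf \precsim b.
\]
Since $\pi(c)=\pi(a)$, we can take $u:=[(c-\varepsilon)_+]$.

(2): Choose $a \in I_+$ and $\varepsilon>0$ with $x=[a]$ and $x' \leq [(a-\varepsilon)_+]$.
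Since $x \leq ky$, there are $d_1,\ldots,d_k \in A$ with $\|a-\sum_j d_j^*bd_j\|<\varepsilon$.
Replacing $d_j$ by $d_je_\lambda$ for large $\lambda$, we may assume that $d_j \in I$.
Then $b^{1/2}d_j \in I$, so for large $\mu$ the element $c:=b^{1/2}e_\mu b^{1/2} \in I_+$ satisfies $\|a-\sum_j d_j^*cd_j\|<\varepsilon$.
Hence $x' \leq k[c]$.
Since $c \leq b$, we can take $y_0:=[c]$.
\end{proof}

\begin{prp}
\label{prp:PExt}
Let $I$ be a closed ideal in a \ca{} $A$ such that $\Cu(I)$ and $\Cu(A/I)$ have \PP{\gamma}.
Then $\Cu(A)$ has \PP{2\gamma}.
\end{prp}
\begin{proof}
Let $x' \ll x$ and $2\gamma nx \leqQ my$ in $\Cu(A)$, and pick $x''$ with $x' \ll x'' \ll x$.
Applying \PP{\gamma} in $\Cu(A/I)$, with $2n$ in place of $n$, we find $q \in \Cu(A/I)$ with $\pi(x'') \ll mq$ and $2nq \leq \pi(y)$.
Choose $q' \ll q$ with $\pi(x'') \leq mq'$.
By Lemma~\ref{prp:Lift}(1), there is $t \in \Cu(A)$ with $2nt \leq y$ and $q' \leq \pi(t)$.
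Thus $x'' \leq mt+w$ for some $w \in \Cu(I)$.

We again pass to remainders.
By Lemma~\ref{prp:Complement}(2), there is $r \leq x'',w$ with $x' \ll mt+r$.
Note that $r \in \Cu(I)$.
Choose $t' \ll t$ and $r' \ll r'' \ll r$ with $x' \leq mt'+r'$.
By Lemma~\ref{prp:Complement}(1), there is $s$ with
\[
nt'+s \leq y \leq 2s.
\]

Now $2\gamma nr \leqQ my \leq 2ms$, so there is $k \geq 1$ such that $k\gamma$ is an integer and $k\gamma nr \leq kms$.
Lemma~\ref{prp:Lift}(2), applied to $k\gamma nr'' \ll k\gamma nr \leq kms$, gives $s_0 \in \Cu(I)$ with $s_0 \leq s$ and $\gamma nr'' \leqQ ms_0$.
By \PP{\gamma} in $\Cu(I)$, there is $v$ with $r' \leq mv$ and $nv \leq s_0$.
Then $z:=t'+v$ satisfies
\[
x' \leq mt'+r' \leq mz \andSep nz \leq nt'+s \leq y. \qedhere
\]
\end{proof}

\begin{thm}
\label{prp:PureExt}
For every \ca{} $A$ and every closed ideal $I \subseteq A$, pureness of $A$ is equivalent to pureness of both $I$ and $A/I$.
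\end{thm}
\begin{proof}
If $I$ and $A/I$ are pure, then their Cuntz semigroups have \PP{3} by Lemma~\ref{prp:PureP3}.
So $\Cu(A)$ has \PP{6} by Proposition~\ref{prp:PExt}, and it is pure by Theorem~\ref{prp:CharPure}.

The converse is a direct check, as in \cite[Lemma~4.9]{PTV25}.
Let $A$ be pure.
Since $\Cu(I)$ is an ideal of $\Cu(A)$, it inherits almost unperforation and almost divisibility.
If $(k+1)\pi(x) \leq k\pi(y)$ with $k \geq 1$, then $(k+1)x \leq ky+w \leq k(y+w)$ for some $w \in \Cu(I)$.
Hence $x \leq y+w$, and so $\pi(x) \leq \pi(y)$.
Finally, let $q \ll \pi(x)$ and $k \geq 1$.
Choose $x' \ll x$ with $q \leq \pi(x')$, and then $z$ with $kz \leq x$ and $x' \leq (k+1)z$.
We get $k\pi(z) \leq \pi(x)$ and $q \leq (k+1)\pi(z)$.
Thus $A/I$ is pure.
\end{proof}

We close with a second consequence of Theorem~\ref{prp:CharPure}, which was not needed above.
Let $i,j \geq 0$.
A \CuSgp{} has \emph{$i$-comparison} if $x \leq y_0+\ldots+y_i$ whenever for each $l$ there is $k$ with $(k+1)x \leq ky_l$.
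It is \emph{$j$-almost divisible} if for all $x' \ll x$ and $k \geq 1$ there is $u$ with $ku \leq x$ and $x' \leq (k+1)(j+1)u$.
It is \emph{$(i,j)$-pure} if both hold.
For Cuntz semigroups of \ca{s}, the following result is part of \cite[Theorem~5.7]{APTV24}.

\begin{cor}
\label{prp:Reduction}
Every $(i,j)$-pure \CuSgp{} satisfying \axiomO{5} and \axiomO{6} is pure.
\end{cor}
\begin{proof}
Set $E:=2(j+1)$, $F:=i+1$ and $C:=2E^2F$.
By Theorem~\ref{prp:CharPure}, it suffices to verify \PP{C}.
Let $x' \ll x$ and $Cnx \leqQ my$.
Pick $x''$ with $x' \ll x'' \ll x$, and then $y' \ll y$ with $Cnx'' \leqQ my'$.
By $j$-almost divisibility, there are $u$ and $v$ with
\[
mu \leq x'', \quad x' \leq Emu, \quad Fnv \leq y, \andSep y' \leq EFnv.
\]
Then $Cmnu \leqQ EFmnv$, so $z:=Eu$ satisfies $2z \leqQ v$.
By $i$-comparison, $z \leq Fv$.
Hence $x' \leq mz$ and $nz \leq y$.
\end{proof}

%==========================================================================================
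\begin{thebibliography}{APRT24}

\bibitem[APRT24]{APRT24}
R.~Antoine, F.~Perera, L.~Robert, and H.~Thiel,
Traces on ultrapowers of \ca{s},
\emph{J. Funct. Anal.} \textbf{286} (2024), 110341.

\bibitem[APT18]{APT18}
R.~Antoine, F.~Perera, and H.~Thiel,
Tensor products and regularity properties of Cuntz semigroups,
\emph{Mem. Amer. Math. Soc.} \textbf{251} (2018), no.~1199.

\bibitem[APTV24]{APTV24}
R.~Antoine, F.~Perera, H.~Thiel, and E.~Vilalta,
Pure \ca{s},
arXiv:2406.11052, 2024.

\bibitem[CRS10]{CRS10}
A.~Ciuperca, L.~Robert, and L.~Santiago,
The Cuntz semigroup of ideals and quotients and a generalized Kasparov stabilization theorem,
\emph{J. Operator Theory} \textbf{64} (2010), 155--169.

\bibitem[CEI08]{CEI08}
K.~T. Coward, G.~A. Elliott, and C.~Ivanescu,
The Cuntz semigroup as an invariant for \ca{s},
\emph{J. Reine Angew. Math.} \textbf{623} (2008), 161--193.

\bibitem[Fan26]{Fan26}
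Q.~Fan,
Certain Cuntz semigroup properties of extension \ca{s},
arXiv:2609.27694, 2026.

\bibitem[KR00]{KR00}
E.~Kirchberg and M.~R{\o}rdam,
Non-simple purely infinite \ca{s},
\emph{Amer. J. Math.} \textbf{122} (2000), 637--666.

\bibitem[PTV25]{PTV25}
F.~Perera, H.~Thiel, and E.~Vilalta,
Extensions of pure \ca{s},
arXiv:2506.10529, 2025; to appear in \emph{Trans. Amer. Math. Soc.}

\bibitem[Rob13]{Rob13}
L.~Robert,
The cone of functionals on the Cuntz semigroup,
\emph{Math. Scand.} \textbf{113} (2013), 161--186.

\bibitem[RT17]{RT17}
L.~Robert and A.~Tikuisis,
Nuclear dimension and $\mathcal{Z}$-stability of non-simple \ca{s},
\emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 4631--4670.

\bibitem[R{\o}r04]{Ror04}
M.~R{\o}rdam,
The stable and the real rank of $\mathcal{Z}$-absorbing \ca{s},
\emph{Internat. J. Math.} \textbf{15} (2004), 1065--1084.

\bibitem[SV26]{SV26}
A.~Seth and E.~Vilalta,
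Continuous functions over a pure \ca{},
arXiv:2602.14809, 2026.

\bibitem[Thi26]{Thi26}
H.~Thiel,
Ranks of operators and pureness of \ca{s},
arXiv:2610.06761, 2026.

\bibitem[TV23]{TV23}
H.~Thiel and E.~Vilalta,
The Global Glimm Property,
\emph{Trans. Amer. Math. Soc.} \textbf{376} (2023), 4713--4744.

\bibitem[Win12]{Win12}
W.~Winter,
Nuclear dimension and $\mathcal{Z}$-stability of pure \ca{s},
\emph{Invent. Math.} \textbf{187} (2012), 259--342.

\end{thebibliography}

\end{document}
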